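\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\fnorm}[1]{\lVert #1\rVert_{\mathrm F}}
\newcommand{\opnorm}[1]{\lVert #1\rVert_{\mathrm{op}}}
\newcommand{\lfour}[1]{\lVert #1\rVert_{L^4}}

\title{A short proof of the sharp polynomial-time rate\\
for Gaussian location mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study mixtures of at most $k$ Gaussians in $\R^d$ with identity covariance,
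bounded means and arbitrary weights.  \citet{HC26} showed that, for fixed $k$,
a proper estimator can reach the minimax Hellinger rate $\sqrt{d/n}\wedge1$ in
polynomial time.  We give a short proof of their theorem.  One half of the
sample supplies $k$ principal directions.  The other half supplies finitely
many kernel-weighted averages, which we fit with a penalty on the energy outside
those directions.  A first-order expansion of the likelihood ratio bounds the
Hellinger error by the fitting criterion, and an orthogonal projection confines
the search to fixed dimension.  The proof needs no Hermite tensors, no robust
mean estimation and no moment characterization of the Hellinger distance.  Its
only cited input is the standard deviation bound for sample second-moment
matrices.  A single estimator attains the expected rate and the tail bound at
every confidence level.
\end{abstract}

\section{Model and main result}

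Let $\cG$ be the set of probability distributions with at most $k$ atoms, all
lying in the ball $B_R^d=\{u\in\R^d:\norm u\le R\}$.  We observe $n$ independent
copies of
\begin{equation}\label{eq:model}
 X=U+Z,\qquad U\sim\Gamma\in\cG,\qquad Z\sim N(0,I_d),
\end{equation}
with $U$ and $Z$ independent.  The law of $X$ is $P_\Gamma$.  The loss is the
Hellinger distance, $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2\le2$.  The letter $C$
stands for constants that depend only on $(k,R)$ and may change from line to
line.

\begin{theorem}[Sharp rate with one proper estimator]\label{thm:main}
For each $k\in\mathbb N$ and $R<\infty$ there is a sample-splitting estimator
$\widehat\Gamma\in\cG$, computable in a number of arithmetic operations
polynomial in $n$ and $d$, such that every $\Gamma\in\cG$ satisfies
\begin{equation}\label{eq:mean}
 \E_\Gamma H(P_{\widehat\Gamma},P_\Gamma)\le C\min\Big\{1,\sqrt{\frac dn}\Big\}
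\end{equation}
and, for every $\delta\in(0,1)$,
\begin{equation}\label{eq:tail}
 \Pp_\Gamma\left[H(P_{\widehat\Gamma},P_\Gamma)>
 C\min\Big\{1,\sqrt{\frac{d+\log(1/\delta)}n}\Big\}\right]\le\delta .
\end{equation}
The estimator does not depend on $\delta$.
\end{theorem}

This contains Theorem~1 of \citet{HC26}, which answered a question of
\citet{DWYZ23} and uses one estimator for \eqref{eq:mean} and another for each
$\delta$ in \eqref{eq:tail}.  We count operations as they do, in exact real
arithmetic with $k$ and $R$ held fixed.  The atoms may be arbitrarily close and
the weights arbitrarily small.

The guiding idea is theirs: after a principal component step, effects of second
order in the missed directions are negligible, and effects of first order are
described by finitely many vectors that can be estimated at the sharp rate.  Our
contribution is a shorter way to turn that idea into a theorem.
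Section~\ref{sec:related} compares the two arguments.

\section{Preliminaries}

\subsection{Gaussian likelihood ratios}

Put $\ell_u(x)=\exp(\ip ux-\norm u^2/2)$.  For $G\in\cG$, the density of $P_G$
with respect to $N(0,I_d)$ is $L_G=\int\ell_u\,dG(u)$.  In this subsection, and
in every $L^4$ norm below, the argument $x$ is standard normal.  For all real
$p$,
\begin{equation}\label{eq:lp}
 \E\,\ell_u^p=e^{p(p-1)\norm u^2/2}.
\end{equation}

\begin{lemma}[Two $L^4$ bounds]\label{lem:l4}
For $G,G'\in\cG$ and $\norm u\le R$, in any dimension,
\begin{equation}\label{eq:l4}
 H(P_G,P_{G'})\le C\lfour{L_G-L_{G'}},\qquad
 \lfour{\ell_u(x)-1-\ip ux}\le C\norm u^2 .
\end{equation}
\end{lemma}

\begin{proof}
Jensen's inequality and \eqref{eq:lp} give
$\E L_G^{-2}\le\int\E\ell_u^{-2}\,dG\le e^{3R^2}$.  By Cauchy--Schwarz,
\[
 H^2(P_G,P_{G'})\le\E\frac{(L_G-L_{G'})^2}{L_G}
 \le e^{3R^2/2}\lfour{L_G-L_{G'}}^2 .
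\]
For the second bound write $\ip ux=\norm u\xi$ with $\xi\sim N(0,1)$, and apply
Taylor's theorem to $t\mapsto e^{t\xi-t^2/2}$ at $t=0$.  On $[0,R]$ the second
derivative has absolute value at most $\{(|\xi|+R)^2+1\}e^{R|\xi|}$, which has a
finite fourth moment.
\end{proof}

\subsection{Interpolation at finitely many points}

For a multi-index $\beta\in\mathbb N_0^q$ write $|\beta|=\sum_i\beta_i$ and
$z^\beta=\prod_iz_i^{\beta_i}$.  For $f$ smooth near a compact box
$K\subset\R^q$, let $\norm f_{(s)}=\max_{|\beta|\le s}\sup_K|\partial^\beta f|$.

\begin{lemma}[Few atoms need few moments]\label{lem:interp}
Let $z_0,\ldots,z_s\in K$, not necessarily distinct, and let $c_0,\ldots,c_s$ be
vectors in a Euclidean space.  Put $M_\beta=\sum_jz_j^\beta c_j$.  Then, for
every $f$ smooth near $K$,
\[
 \Big\lVert\sum_{j=0}^sf(z_j)c_j\Big\rVert
 \le\kappa_s\norm f_{(s)}\max_{|\beta|\le s}\norm{M_\beta},
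\]
where $\kappa_s$ depends only on $s$ and $K$.
\end{lemma}

\begin{proof}
We use induction on $s$, starting from $\kappa_0=1$.  For $s\ge1$ write
\[
 f(z)=f(z_s)+\sum_{i=1}^q(z-z_s)_i\,f_i(z),\qquad
 f_i(z)=\int_0^1(\partial_if)\{z_s+t(z-z_s)\}\,dt ,
\]
so that $\norm{f_i}_{(s-1)}\le\norm f_{(s)}$.  The vectors
$c_{ij}=(z_j-z_s)_i\,c_j$ vanish at $j=s$.  Hence
\[
 \sum_{j\le s}f(z_j)c_j=f(z_s)M_0+\sum_{i=1}^q\sum_{j<s}f_i(z_j)c_{ij},
 \qquad
 \sum_{j<s}z_j^\beta c_{ij}=M_{\beta+e_i}-(z_s)_iM_\beta ,
\]
where $e_i$ is the $i$th unit vector.  The induction hypothesis, applied for
each $i$, gives the claim with $\kappa_s=1+q(1+\max_K\norm z)\kappa_{s-1}$.
\end{proof}

\subsection{A concentration primitive}

The following is Theorem~5.39 of \citet{Ver12} in the form given by Remark~5.40
there.  It comes from Bernstein's inequality for $\ip\theta V^2$ and a union
bound over a $1/4$-net of the sphere, and it does not require centering.

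\begin{proposition}[Sample second moments]\label{prop:conc}
Let $V_1,\ldots,V_N$ be independent copies of $V\in\R^p$, where
$\E\exp(\ip\theta V^2/\sigma^2)\le2$ for all unit vectors $\theta$.  For $t>0$,
with probability at least $1-2e^{-t}$,
\[
 \Big\lVert\frac1N\sum_{i=1}^NV_iV_i^\top-\E VV^\top\Big\rVert_{\mathrm{op}}
 \le C_\sigma\left(\sqrt{\frac{p+t}N}+\frac{p+t}N\right),
\]
where $C_\sigma$ depends only on $\sigma$.
\end{proposition}

If each $\ip\theta V$ is the sum of a variable bounded by $b$ and a centered
normal variable of variance at most one, the hypothesis holds with $\sigma$
depending only on $b$.

\section{The estimator}\label{sec:estimator}

If $n=1$, output the point mass at the origin.  Otherwise take two disjoint
blocks $I_1,I_2$ of $N=\lfloor n/2\rfloor$ observations, and set
\[
 q=\min\{k,d\},\qquad \cB=\{\beta\in\mathbb N_0^q:|\beta|\le2k-1\},\qquad
 J=|\cB|\le\binom{3k-1}k .
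\]

\subsection{Block 1: Principal coordinates}

Compute an orthonormal eigenbasis of
$\widehat S=N^{-1}\sum_{i\in I_1}X_iX_i^\top$, ordered by decreasing eigenvalue.
From now on all vectors are expressed in this basis and split after the $q$th
coordinate.  An observation is $x=(y,v)$ and an atom is $u=(a,r)$, with
$y,a\in\R^q$ and $v,r\in\R^{d-q}$.  If $d\le k$, then $v$ and $r$ are absent.
The residual energy of $G\in\cG$ is
\[
 \rho(G)=\int\norm r^2\,dG(a,r).
\]

\subsection{Block 2: Kernel-weighted averages}

For $\beta\in\cB$ let $\psi_\beta(y)=e^{-\norm{y-\beta}^2/2}$.  Form the matrix
$\widehat T$ with the $J$ columns
\begin{equation}\label{eq:That}
 \widehat T_\beta=\frac1N\sum_{i\in I_2}\psi_\beta(y_i)\,(1,v_i)\in\R^{1+d-q},
 \qquad X_i=(y_i,v_i).
\end{equation}
Given $U=(a,r)$, the parts $y\sim N(a,I_q)$ and $v\sim N(r,I_{d-q})$ are
independent.  So, conditionally on block 1, $\widehat T$ has mean $T(\Gamma)$,
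where
\begin{equation}\label{eq:T}
 T_\beta(G)=\int g_\beta(a)\,(1,r)\,dG(a,r),\qquad
 g_\beta(a)=2^{-q/2}e^{-\norm{a-\beta}^2/4}.
\end{equation}

\subsection{Penalized fitting in fixed dimension}

The fitting criterion is
\begin{equation}\label{eq:F}
 F(G)=\fnorm{\widehat T-T(G)}+\rho(G).
\end{equation}
Let $W\subseteq\R^{d-q}$ be spanned by the columns of $\widehat T$ with their
first entries removed.  Choose an orthonormal basis of $\R^q\times W$, a space
of dimension $m\le k+J$, and put $h=1/\lceil\sqrt n\,\rceil$.  Let $\cG_h$
consist of those $G\in\cG$ that are supported in $\R^q\times W$ and whose
weights and atom coordinates in that basis are all multiples of $h$.  Output
\begin{equation}\label{eq:est}
 \widehat\Gamma\in\arg\min_{G\in\cG_h}F(G).
\end{equation}
Bases and minimizers are selected by any fixed measurable rule.

\section{The deterministic linearization lemma}

The next inequality is the heart of the proof.  It holds in every orthonormal
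coordinate system.

\begin{lemma}[Linearization in the residual coordinates]\label{lem:lin}
For all $G,G'\in\cG$,
\[
 H(P_G,P_{G'})\le C\big\{\fnorm{T(G)-T(G')}+\rho(G)+\rho(G')\big\}.
\]
\end{lemma}

\begin{proof}
We have $\ell_{(a,r)}(y,v)=\ell_a(y)\ell_r(v)$, and the two factors are
independent under $N(0,I_d)$.  By \eqref{eq:lp} and \eqref{eq:l4}, replacing
$\ell_r(v)$ with $1+\ip rv$ changes this product by at most $C\norm r^2$ in
$L^4$.  Write $G-G'=\sum_{j=0}^{2k-1}\lambda_j\delta_{(a_j,r_j)}$ with
$(a_j,r_j)\in B_R^d$, and put
\[
 D(y)=\sum_j\lambda_j\ell_{a_j}(y)\,(1,r_j).
\]
Lemma~\ref{lem:l4} and the triangle inequality give
\begin{equation}\label{eq:linearized}
 H(P_G,P_{G'})\le C\big\{\lfour{\ip{D(y)}{(1,v)}}+\rho(G)+\rho(G')\big\}.
\end{equation}

To bound $D$, note that $g_\beta(a)$ is a constant times
$e^{-\norm a^2/4}(e^{a/2})^\beta$; exponentials and logarithms of vectors are
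taken coordinatewise.  Accordingly, set
\[
 z_j=e^{a_j/2}\in K=[e^{-R/2},e^{R/2}]^q,\qquad
 c_j=\lambda_je^{-\norm{a_j}^2/4}(1,r_j),
\]
and $f_y(z)=\exp(2\ip y{\log z}-\norm{\log z}^2)$.  Then
\[
 D(y)=\sum_jf_y(z_j)c_j,\qquad
 \sum_jz_j^\beta c_j=2^{q/2}e^{\norm\beta^2/4}\{T_\beta(G)-T_\beta(G')\}
 \quad(\beta\in\cB).
\]
Each derivative of $f_y$ is $f_y$ times a fixed polynomial in $y$, $\log z$ and
the $1/z_i$, so $\norm{f_y}_{(2k-1)}\le Ce^{C\norm y}$.  Lemma~\ref{lem:interp}
with $s=2k-1$ now yields
\[
 \norm{D(y)}\le Ce^{C\norm y}\Delta,\qquad \Delta=\fnorm{T(G)-T(G')}.
\]
For a fixed vector $b=(b_0,b_1)$ and standard normal $v$,
\[
 \E\ip b{(1,v)}^4=b_0^4+6b_0^2\norm{b_1}^2+3\norm{b_1}^4\le3\norm b^4 .
\]
Integrating first over $v$ and then over $y$, whose dimension is at most $k$, we
obtain $\lfour{\ip{D(y)}{(1,v)}}\le C\Delta$.  Insert this in
\eqref{eq:linearized}.
\end{proof}

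\section{Statistical control of the criterion}

\begin{lemma}[The criterion is small at the truth]\label{lem:stat}
Suppose $\eps=\sqrt{\{d+\log(1/\delta)\}/n}\le1$.  Then $F(\Gamma)\le C\eps$
with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
We apply Proposition~\ref{prop:conc} once to each block, with
$t=\log(4/\delta)$.  In both cases $p\le d+J+1$, so its bound is at most
$C\eps$.

For block 1 take $V=X$.  Then $\E XX^\top=I_d+\Sigma$, where
$\Sigma=\E UU^\top$ is positive semidefinite of rank at most $k$.  With
probability at least $1-\delta/2$ we have
$\zeta:=\opnorm{\widehat S-I_d-\Sigma}\le C\eps$.  If $d\le k$, then
$\rho(\Gamma)=0$.  Otherwise, Weyl's inequality shows that the $(k+1)$th
eigenvalue of $\widehat S$ is at most $1+\zeta$.  Every unit vector $\theta$
orthogonal to the first $k$ eigenvectors therefore satisfies
\[
 \theta^\top\Sigma\theta\le\theta^\top\widehat S\theta-1+\zeta\le2\zeta .
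\]
Thus $\int rr^\top d\Gamma$ has norm at most $2\zeta$ and rank at most $k$, and
its trace $\rho(\Gamma)$ is at most $2k\zeta$.

For block 2, condition on block 1 and take
$V=((\psi_\beta(y))_{\beta\in\cB},1,v)$.  Since $0\le\psi_\beta\le1$, each
$\ip\theta V$ is a variable bounded by $(J+1+R^2)^{1/2}$ plus a centered normal
variable of variance at most one.  The matrix $\widehat T-T(\Gamma)$ is a
submatrix of $N^{-1}\sum_{i\in I_2}V_iV_i^\top-\E VV^\top$ with $J$ columns.
Hence $\fnorm{\widehat T-T(\Gamma)}\le\sqrt J\,C\eps$ with probability at least
$1-\delta/2$.
\end{proof}

\section{Proper fitting after projection}

Although the search is confined to $m$ dimensions, it minimizes $F$ over all of
$\cG$ up to rounding.

\begin{lemma}[Projection does not increase the criterion]\label{lem:fit}
For every $G\in\cG$, $F(\widehat\Gamma)\le F(G)+Ch$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projector onto $W$.  Obtain $G'\in\cG$ from $G$ by
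moving each atom $(a,r)$ to $(a,\Pi r)$.  Then $\rho(G')\le\rho(G)$.  The
projector $\operatorname{diag}(1,\Pi)$ fixes $\widehat T$ and, by \eqref{eq:T},
maps $T(G)$ to $T(G')$.  Hence $F(G')\le F(G)$.

Now round each coordinate of each atom of $G'$ toward zero to a multiple of $h$.
The atom stays in $B_R^d$ and moves by at most $\sqrt m\,h$.  Round all weights
but one down to multiples of $h$, and give the remaining mass to the last atom.
The result lies in $\cG_h$.  On $B_R^d$ the functions $g_\beta(a)(1,r)$ and
$\norm r^2$ are bounded by $C$ and $C$-Lipschitz, so the rounding changes $F$ by
at most $Ch$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}
Let $\eps=\sqrt{\{d+\log(1/\delta)\}/n}$.  If $\eps>1$, which includes the case
$n=1$, then \eqref{eq:tail} follows from $H\le\sqrt2$.  Otherwise,
Lemma~\ref{lem:lin}, the triangle inequality through $\widehat T$, and
Lemma~\ref{lem:fit} give
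\[
 H(P_{\widehat\Gamma},P_\Gamma)\le C\{F(\widehat\Gamma)+F(\Gamma)\}
 \le C\{F(\Gamma)+h\}.
\]
Since $h\le n^{-1/2}\le\eps$, Lemma~\ref{lem:stat} proves \eqref{eq:tail}.

Taking $\delta=e^{-t}$ in \eqref{eq:tail} shows that
$\Pp_\Gamma(nH^2/C^2-d>t)\le e^{-t}$ for all $t>0$.  Integration over $t$ gives
$\E_\Gamma H^2\le C^2(d+1)/n$.  Together with $H\le\sqrt2$, this proves
\eqref{eq:mean}.  The next section counts the operations.
\end{proof}

\section{Arithmetic complexity and numerical issues}

Following \citet{HC26}, we charge $O(d^3)$ for a symmetric eigendecomposition.
Computing $\widehat S$, its eigenbasis, the rotated data, $\widehat T$ and a
basis of $W$ then takes $O(nd^2+d^3)$ operations.  The grid $\cG_h$ has
$O(n^{(km+k-1)/2})$ members, where $m\le k+J$ is bounded in terms of $k$, and
each value of $F$ costs $O(d)$.  The total is polynomial in $n$ and $d$.

This count treats the exponential as one operation, but that is not needed.  In
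\eqref{eq:That} and \eqref{eq:T} one may replace $e^{-s}$, $s\ge0$, by
$(1+s/n)^{-n}\in[0,1]$, which costs $O(\log n)$ operations by repeated squaring.
The difference between the two functions is nonnegative, vanishes at $0$ and
$\infty$, and equals $se^{-s}/n\le1/n$ at any critical point.  The modified
$\psi_\beta$ still take values in $[0,1]$, and the mean of $\widehat T$ moves by
at most $C/n$, so Lemma~\ref{lem:stat} remains valid.  The modified $g_\beta$
change each value of $F$ by at most $C/n$, which Lemma~\ref{lem:fit} absorbs.

One optional step shrinks the grid considerably.  By \eqref{eq:T}, $T(\Gamma)$
has rank at most $k$.  Replacing $\widehat T$ by its best Frobenius
approximation of rank at most $k$ therefore at most doubles
$\fnorm{\widehat T-T(\Gamma)}$.  Lemma~\ref{lem:fit} holds for any matrix in
place of $\widehat T$, so the theorem is unaffected, and now $m\le2k$.  This
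leaves $O(n^{k^2+(k-1)/2})$ candidates.  For $k=3$ the bound is $O(n^{10})$,
compared with $O(n^{58})$ in \citet{HC26}.  Without this step our bound on the
grid size is larger than theirs.

\section{Relation to earlier work}\label{sec:related}

\citet{DWYZ23} determined the minimax rate.  In polynomial time they attained it
for $k=2$ and obtained $(d/n)^{1/4}$ for general $k$.  The gap-free bound on
$\rho(\Gamma)$ in Lemma~\ref{lem:stat} is a version of their principal component
argument.  Spectral projection for mixtures goes back at least to \citet{VW04}.

The closest work is \citet{HC26}, to whom the theorem is due.  We take from them
the division into a first-order part and a quadratic residual, and the final
search in a space spanned by the principal directions and finitely many
estimated vectors.  Our columns $T_\beta$ are counterparts of their Hermite
contractions.  Three changes shorten the argument.

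First, they expand moment tensors and then pass to Hellinger distance by
Theorem~4.2 of \citet{DWYZ23}.  We expand the likelihood ratio itself, so
neither the tensors nor that theorem is needed.  Second, their polynomial
statistics are heavy-tailed.  This calls for a covariance calculation in
Gaussian chaos, the robust mean estimator of \citet{Hop20}, median-of-means, and
a separate estimator and proof for the expected risk.  Our weights are bounded,
so plain averages and Proposition~\ref{prop:conc} suffice.  Third, they estimate
a subspace and then estimate the projected mixture on a third block.  The
penalty $\rho(G)$ lets Lemma~\ref{lem:lin} compare the fitted and true mixtures
directly, which removes that stage.

The auxiliary devices are not new.  Lemma~\ref{lem:interp} is a dual form of the
boundedness of Kergin interpolation \citep{Ker80}, reproved here.  Comparing
atomic mixing distributions by polynomial interpolation, and bounding a mixture
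density from below by Jensen's inequality, both appear in \citet{WY20}.  The
projection step in Lemma~\ref{lem:fit} is the usual argument for a representer
theorem \citep{KW71}.

A different line of work seeks cost polynomial in $k$ as well, and allows
improper output.  \citet{DK24} achieve this for means in a ball of radius
$O(\sqrt{\log k})$, and \citet{DD26} for arbitrary means.  Those guarantees are
in total variation with a polynomial sample bound.  They neither imply
Theorem~\ref{thm:main} nor follow from it.

\end{document}
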